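\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{The closure of the rational points\\ of a doubly fibred variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\def\qed{{\hfill$\square$}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\sH{{\mathcal H}}
\def\sK{{\mathcal K}}
\def\sO{{\mathcal O}}
\def\Lie{{\rm Lie}\,}
\def\Br{{\rm Br}}
\def\NS{{\rm NS}}
\def\Res{{\rm R}}
\def\ov{\overline}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider projective varieties over a number field that carry two
transversal fibrations into simple abelian varieties of maximal variation,
for instance K3 surfaces with two non-isotrivial genus one fibrations.
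If the rational points are Zariski dense in the Weil restriction, we prove
that their closure at any finite set of places has non-empty interior.
When no divisor is vertical for both fibrations, the closure contains whole
connected components at the archimedean places. This proves the corrected
conjecture of Mazur for these varieties, including hyperk\"ahler varieties
with two such Lagrangian fibrations.
\end{abstract}

\centerline{AMS Subject Classification: 14G05, 11G35, 14J28, 14J42}

\section*{Introduction}

Our notation for the Brauer--Manin obstruction is that of \cite{CS}.
Let $k$ be a number field and let $X$ be a smooth, projective and
geometrically integral variety over $k$. We write $\Res_{k/\Q}X$ for the Weil
restriction of $X$. Its rational points are $X(k)$, and its real points are
$X(k\otimes\R)=\prod_{v|\infty}X(k_v)$.

Colliot-Th\'el\`ene and Skorobogatov \cite{CS} showed that if the geometric Picard
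group of $X$ is finitely generated and torsion-free, and the transcendental
Brauer group is finite, then
$$X(\A_k)^\Br=Z\times\prod_{v\notin S}X(k_v),$$
where $S$ is an explicit finite set of places and $Z$ is open and closed.
Bright and Newton \cite{BN} later proved that only finitely many places matter
even without the hypothesis on the Brauer group. The problem is due to
Swinnerton-Dyer, whose real object of study \cite{SD} was the closure of the
\emph{rational} points on a surface with two elliptic fibrations.
For K3 surfaces Skorobogatov conjectured that this closure is the
Brauer--Manin set. His conjecture predicts a positive answer, for these
surfaces, to the following question.

\bigskip

\noindent{\bf Question 1}. Let $S$ be a finite set of places of $k$ which includes
the archimedean ones. Let $C$ be a connected component of
$X(k\otimes\R)$ such that $X(k)\cap C$ is Zariski dense in $\Res_{k/\Q}X$.
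Is there a non-empty open set $O\subset\prod_{v\in S,\,v\nmid\infty}X(k_v)$ such that
the closure of $X(k)$ in $\prod_{v\in S}X(k_v)$ contains $C\times O$?

\bigskip

The density hypothesis is clearly necessary. For $k=\Q$ and $S=\{\infty\}$ this is
Conjecture 4 of Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CSS},
their correction of a conjecture of Mazur \cite{M}.

Theorem \ref{main} answers Question 1 for varieties that are doubly fibred in the sense
of Definition \ref{df}, when no divisor is vertical for both fibrations.
If there are such divisors, then $C$ has to be cut along their real points.
Corollary \ref{one} shows that one suitable rational point is enough, and
Corollary \ref{pot} shows that the hypothesis always holds after a finite extension
of $k$. In particular, every doubly fibred variety has a dense set of complex
points defined over a single number field.
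Section \ref{K3} deals with K3 surfaces, among them diagonal quartics over any
number field, and with hyperk\"ahler varieties. We do not prove the full conjecture on
the Brauer--Manin set: the set $O$ is not identified, and $S$ has to be finite.

For surfaces over $\Q$ the theorem is elementary, and close to the results of
Swinnerton-Dyer \cite{SD} and of Logan, McKinnon and van Luijk \cite{LML};
see \cite{Gv,H} for some isotrivial cases. The reason is that a point of infinite order
on an elliptic curve generates a subgroup with open closure, over $\R$ as well as over $\Q_p$.
This breaks down as soon as $k\not=\Q$ or $\dim X>2$, because the fibres of
$\Res_{k/\Q}X$ then have dimension $g>1$. The $p$-adic closure of a cyclic group has
dimension at most $1$. Whether its real closure has dimension $g$, on a simple
abelian variety, is an open problem of transcendence theory, see \cite{M,W}.
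For hyperk\"ahler varieties, potential density in the Zariski topology was
recently obtained by Gong \cite{Go}. Orbit closures of
automorphisms that preserve a fibration are studied in \cite{CD,AV,AC}.

We avoid the transcendence of numbers by using that of functions.
As in \cite{BT,SD}, the rational points are stable under multiplication
along the fibres. A submanifold of maximal dimension in their closure is therefore
tangent to many abelian logarithms, and by the Ax--Schanuel theorem of
Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} this forces it to be open.
The idea of applying a complex Ax--Schanuel theorem to $p$-adic germs is familiar
from \cite{LV}. To get the argument started we use the relative
Manin--Mumford theorem of Gao and Habegger \cite{GH}; results of this kind were applied to
finite orbits on doubly fibred varieties in \cite{CTZ,DT}.

\section{Preliminaries}

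\begin{defi}\label{df}
The variety $X$ is {\rm doubly fibred} if it is equipped with surjective $k$-morphisms
$f_i:X\to B_i$, $i=1,2$, whose generic fibres are torsors under abelian varieties of
positive dimension, such that

{\rm (a)} $(f_1,f_2):X\to B_1\times B_2$ is surjective and generically finite;

{\rm (b)} the geometric generic fibres of $f_1$ and $f_2$ are simple;

{\rm (c)} $f_1$ and $f_2$ have maximal variation, that is, their Kodaira--Spencer maps
are generically injective.
\end{defi}

For a surface this means two distinct non-isotrivial genus one fibrations.

Let $\Delta$ be the union of the prime divisors of $X$ that dominate neither
$B_1$ nor $B_2$. They are contracted by $(f_1,f_2)$, so there are finitely many of them.
A {\it chamber} is a connected component of $(X\setminus\Delta)(k\otimes\R)$.

Choose a smooth dense open set $B_i^\circ\subset B_i\setminus f_i(\Delta)$ such that
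$X_i=f_i^{-1}(B_i^\circ)$ is a torsor under an abelian scheme $J_i\to B_i^\circ$, and such that
this torsor is killed by an integer $N\geq 1$. Then there is a $B_i^\circ$-morphism
$\tau_i:X_i\to J_i$ with $\tau_i(x+a)=\tau_i(x)+Na$. For $n\in\N$ define
$$\phi_{i,n}:X_i\to X_i,\qquad x\mapsto x+n\tau_i(x).$$
On a geometric fibre, with a zero of $\tau_i$ as the origin, this is multiplication by
$1+nN$. Hence $\phi_{i,n}$ is finite and \'etale.
Let $X^\circ\subset X_1\cap X_2$ be the open set where $(f_1,f_2)$ is \'etale.

From now on we work over $\Q$, with the following notation:

\medskip

$Y$, $U_i$, $U$ are the Weil restrictions of $X$, $X_i$, $X^\circ$, and $d=\dim Y$;

$\pi_i$, $\tau_i$, $\phi_{i,n}$ are the Weil restrictions of $f_i$, $\tau_i$, $\phi_{i,n}$;

$A_i\to U_i$ is the Weil restriction of the abelian scheme $J_i\times_{B_i^\circ}X_i\to X_i$.

\medskip

\noindent Thus $\tau_i$ is a section of $A_i$, and $A_{i,z}$ acts simply transitively
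on the fibre of $\pi_i$ through $z$. We identify $\Lie A_i$ with the kernel of $d\pi_i$.
On $U$ the tangent bundle is $\Lie A_1\oplus\Lie A_2$.

We have $Y_\C=\prod_\sigma X_\sigma$, where $\sigma$ ranges over the embeddings $k\to\C$.
For $z=(z_\sigma)\in U_i(\C)$ there is a corresponding decomposition
$A_{i,z}=\prod_\sigma A_{i,z}^\sigma$. Call a point of $A_{i,z}$ {\it full} if all its
components have infinite order, and a vector of $\Lie A_{i,z}$ {\it full} if all its components
are non-zero. A point of $Y(\C)$ is {\it generic} if it lies over the generic point of the
$\Q$-variety $Y$. Open subsets of $Y$ are always defined over $\Q$.
In all statements the indices $1$ and $2$ can be exchanged.

\begin{lem}\label{indep}
Let $z\in Y(\C)$ be generic. The abelian varieties $A^\sigma_{2,\phi_{1,n}(z)}$, for all
$\sigma$ and all $n\in\N$, are simple and pairwise non-isogenous. The points
$\tau_2(\phi_{1,n}(z))$ are full.
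\end{lem}
{\it Proof} Each $\phi_{1,n}(z)$ is generic. So simplicity follows from (b), and fullness from
the fact that $\tau_2:X_2\to J_2$ is dominant.

The smallest algebraically closed subfield of $\C$ over which an abelian variety can be defined
is an isogeny invariant. For $A^\sigma_{2,\phi_{1,n}(z)}$ this field is contained in
$\ov{\Q(z_\sigma)}$, and by (c) it is not $\ov\Q$. The fields $\ov{\Q(z_\sigma)}$ meet pairwise
in $\ov\Q$. Hence there are no isogenies between factors with different $\sigma$.

Now fix $\sigma$. Let $F$ be the geometric generic fibre of $f_1$, an abelian variety over
$K=\ov{k(B_1)}$ on which $\phi_{1,n}$ is multiplication by $1+nN$.
To an abelian variety $J$ over $K(F)$ we attach a class $h(J)\in\NS(F)\otimes\Q$, as follows.
Take a finite normal covering $F'\to F$ on which $J$ has a semi-abelian model outside
codimension $2$. Push forward the divisor class of the determinant of its Hodge bundle,
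and divide by the degree of the covering. In characteristic $0$ an isogeny extends to an \'etale
morphism of semi-abelian models, so $h(J)$ depends only on the geometric isogeny class of $J$.
The construction commutes with finite \'etale pullback, so $h([m]^*J)=m^2h(J)$.

Let $J$ be the pullback of $J_2$. By (a) and (c) its restriction to a general complete
intersection curve in $F$ is not isotrivial. The degree of $h(J)$ on this curve is the
stable height of the restriction, which is positive \cite[Ch.~XI]{MB}. Thus the classes
$(1+nN)^2h(J)$ are pairwise distinct. \qed

\begin{lem}\label{mm}
Let $n_1,\ldots,n_r\in\N$ be distinct, with $r>d$. There is a dense open set $V\subset U$
such that for every $z\in V(\C)$ all the $\phi_{1,n_j}(z)$ are in $U$, and at least one of the
points $\tau_2(\phi_{1,n_j}(z))$ is full.
\end{lem}
{\it Proof} We use the following case of \cite[Thm.~1.1]{GH}. Let $s$ be a section of an abelian
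scheme of relative dimension $g$ over a smooth, irreducible, quasi-projective complex variety $W$.
If $\Z s$ is Zariski dense and $g>\dim W$, then the points of $W$ where $s$ is torsion are not
Zariski dense.

Fix $\sigma$ and a set of $\dim X+1$ indices $j$. Apply this result, over an open subset of
$X_\sigma$, to the product of the pullbacks of $(J_2,\tau_2)$ by the corresponding
$\phi_{1,n_j}$. The density hypothesis holds by Lemma \ref{indep}. So outside a proper closed
subset of $X_\sigma$ the $\sigma$-component of $\tau_2(\phi_{1,n_j}(z))$ is torsion for at most
$\dim X$ values of $j$. Since $r>d=[k:\Q]\dim X$, the set of $z$ for which the conclusion
fails is not Zariski dense. This set is stable under ${\rm Aut}(\C)$, so its closure is defined
over $\Q$. \qed

\medskip

The next lemma will allow us to move a point at one place while keeping it fixed at the others.

\begin{lem}\label{sep}
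Let $G_\infty$ be a connected compact abelian group, and let $G_p$ be an abelian pro-$p$-group for
each $p$ in a finite set of primes. If $a_v$ is a topological generator of $G_v$ for each $v$,
then the positive multiples of $a=(a_v)$ are dense in $\prod_vG_v$.
\end{lem}
{\it Proof} A closed subsemigroup of a compact group is a subgroup. So it is enough to show that
a character $(\chi_v)$ that kills $a$ is trivial. The $\chi_p$ have finite order, hence so has
$\chi_\infty$, which is then trivial since $G_\infty$ is connected. The $\chi_p(a_p)$ have coprime
orders, so they are all trivial. \qed

\section{Abelian logarithms and formal germs}

Let $W$ be a smooth variety over a field of characteristic $0$, let $A\to W$ be an abelian scheme
of relative dimension $g$, and let $s$ be a section of $A$. Let $E\to W$ be the universal vector
extension of $A$. The bundle $\sH=\Lie E$ has rank $2g$ and surjects onto $\Lie A$.
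The group scheme $E$ carries an integrable connection compatible with the group law, which induces
the Gauss--Manin connection $\nabla$ on $\sH$, see \cite{Bo} and \cite[Appendix]{BP}.
Over an affine open subset of $W$ we can lift $s$ to a section $\tilde s$ of $E$. Let
$\mu(\tilde s)\in\sH\otimes\Omega^1_W$ be the vertical component of $d\tilde s$. It is algebraic,
and additive in $\tilde s$. Consider the equation
\begin{equation}
\nabla L=\mu(\tilde s).\label{ode}
\end{equation}
A {\it formal logarithm} of $s$ at a point $z$ is the image in $\Lie A$ of a solution $L$ of
(\ref{ode}) on the formal neighbourhood of $z$. This notion does not depend on $\tilde s$, and
is compatible with pullbacks and with extensions of the ground field.

\begin{lem}\label{log}
Suppose that the ground field is $\R$ or $\Q_p$. Let $\lambda$ be an analytic section of $\Lie A$
near a rational point $z$ such that $\exp\lambda=cs$ for an integer $c\geq1$. Then the Taylor
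expansion of $\lambda/c$ is a formal logarithm of $s$.
\end{lem}
{\it Proof} The connection on $E$ respects the group law, so the exponential map of $E$ is
horizontal on the formal neighbourhood of the zero section. It is therefore horizontal on all of
$\sH$ over $\C$, and near the zero section over $\Q_p$. In other words, $\mu(\exp L)=\nabla L$.

In the real case, $\lambda$ extends holomorphically and lifts to a section $L$ of $\sH$ with
$\exp L=c\tilde s$. In the $p$-adic case we multiply $c$ and $\lambda$ by an integer to bring
$c\tilde s$ and $\lambda$ close to zero in a neighbourhood of $z$, and get the same conclusion.
Then $\nabla(L/c)=\mu(\tilde s)$. \qed

\medskip

Over $\C$ the same argument shows that (\ref{ode}) has local holomorphic solutions. Two formal
solutions differ by a horizontal section of $\sH$, so all of them converge.
The following form of the Ax--Schanuel theorem is a direct consequence of known results.

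\begin{prop}\label{as}
Let $W$ be an irreducible smooth affine complex variety. Assume that the geometric generic fibre
of $A$ has no non-zero isogeny factor defined over $\C$, and that $\Z s$ is Zariski dense in it.
Let $M\subset W(\C)$ be a connected, locally closed complex submanifold which is Zariski dense in
$W$, and let $L$ be a solution of $(\ref{ode})$ near $M$. Then the Zariski closure $\Sigma$ of
$L(M)$ in the total space of $\sH$ has dimension at least $2g$.
\end{prop}
{\it Proof} Equation (\ref{ode}) says that $(L,1)$ is a horizontal section of an extension of
$(\sO_W,d)$ by $(\sH,\nabla)$. Let $G$ be the differential Galois group of this extension, and let
$H$ be that of $\sH$. After shrinking $M$ and passing to a finite \'etale covering of $W$ we can
assume that $G$ is connected.

The connection $\nabla$ has regular singularities, so $H$ is the algebraic monodromy group.
By Deligne's semisimplicity theorem and the theorem of the fixed part \cite[\S4]{De},
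$H$ is semisimple and fixes no non-zero vector. By a theorem of Andr\'e
\cite[Prop.~1 and Thm.~3]{A}, our two assumptions imply that the $2g$ coordinates of $L$ are
algebraically independent over the field generated by $\C(W)$ and the coordinates of the
horizontal sections of $\sH$. Thus $G$ is an extension of $H$ by its standard representation
$\C^{2g}$, and $\Lie G$ is perfect. A Lie subalgebra has the same derived algebra as its
algebraic hull. Hence no proper connected analytic subgroup of $G$ is Zariski dense, that is,
$G$ is sparse in the terminology of \cite{BCFN}.

Let $P\to W$ be the Zariski closure of a horizontal frame whose last vector is $(L,1)$. It is a
principal $G$-bundle with a flat connection whose Galois group is $G$. For such a bundle, with
$G$ sparse, \cite[Thm.~A]{BCFN} says the following. If an irreducible subvariety $P'\subset P$
contains an irreducible analytic subset $M'$ of a horizontal leaf, and if the image of $M'$ is
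Zariski dense in $W$, then $\dim P'\geq\dim M'+\dim G$. Take for $M'$ the lifting of $M$ given by
our frame, and for $P'$ its Zariski closure. The last vector of the frame defines a map
$P\to\sH$ whose fibres have dimension $\dim G-2g$, and which sends $P'$ to $\Sigma$.
Hence $\dim\Sigma\geq2g$. \qed

\medskip

We return to the variety $Y$. A {\it germ} at $z\in U(\C)$ is a smooth closed formal subscheme of
the completion of $Y_\C$ at $z$. A formal logarithm of $\tau_i$ is a formal vector field on $Y_\C$,
so it makes sense to say that it is tangent to a germ. We mean that it is tangent along the whole
germ. The next proposition is the key step.

\begin{prop}\label{key}
Let $r=d^2+d+1$, let $n_1,\ldots,n_r\in\N$ be distinct, and write $\phi_j=\phi_{1,n_j}$.
There is a dense open set $V\subset U$, mapped to $U$ by each $\phi_j$, with the following
property. Let $M$ be a germ at $z\in V(\C)$ such that

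{\rm (i)} $T_zM$ contains a full vector of $\Lie A_{1,z}$;

{\rm (ii)} for every $j$ some formal logarithm of $\tau_2$ is tangent to $\phi_j(M)$.

\noindent Then for some $j$ the tangent space to $\phi_j(M)$ at $\phi_j(z)$ contains
$\Lie A_{2,\phi_j(z)}$.
\end{prop}
{\it Proof} Choose a dense affine open set $V'\subset U$ mapped to $U$ by each $\phi_j$. On $V'$ put
$$A^{(j)}=\phi_j^*A_2,\quad s_j=\tau_2\circ\phi_j,\quad A=\prod_jA^{(j)},\quad s=(s_j).$$
Fix liftings $\tilde s_j$, and write $\sH=\bigoplus\sH_j$ and $g$ for the objects attached to $A$.
We shrink $V'$ so that all these vector bundles, and the tangent bundle, are trivial. Let
$D_j:\sH_j\to TV'$ be the projection to $\Lie A^{(j)}$ followed by $(d\phi_j)^{-1}$.
Condition (ii) gives a solution $L=(L_j)$ of (\ref{ode}) such that each $D_jL_j$ is tangent to $M$.
We must show that $T_zM$ contains the image of some $D_j$.

\medskip

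{\it First assume that $z$ is generic.} Write $M$ as the formal spectrum of
$\C[[t]]=\C[[t_1,\ldots,t_m]]$, and let $\sK$ be the field of fractions of this ring. Let
$W\subset V'_\C$ be the Zariski closure of $M$. It is irreducible, it contains $z$, and
$\C(W)\subset\sK$.

Let us check the assumptions of Proposition \ref{as} for the restriction of $A$ to $W$.
Over $\C$ the abelian scheme $A$ is the product of the factors $A^{(j),\sigma}$.
By Lemma \ref{indep} their fibres at $z$ are simple and pairwise non-isogenous, and the components
of $s(z)$ have infinite order. Specialisation is injective on homomorphisms, so the same is true at
the geometric generic point of $W$. Hence $\Z s$ is Zariski dense there. Next, let
$\xi\in T_zM\subset T_zW$ be the vector given by (i). Then $d\phi_j(\xi)$ is a full vector of
$\Lie A_1$ at a point of $U$, so all components of its image under $d\pi_2$ are non-zero.
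Since $\phi_j(z)$ is generic, condition (c) shows that the Kodaira--Spencer map of each
$A^{(j),\sigma}$ is non-zero on $\xi$. So none of these simple factors is isotrivial over $W$.

The holomorphic function germs at $z$ that vanish on $M$ form a prime ideal. It defines an
irreducible analytic germ $M^{\rm an}$. As $L$ converges, a polynomial vanishes on
$L(M^{\rm an})$ if and only if it vanishes on $L(M)$. In particular $M^{\rm an}$ is Zariski dense
in $W$. We apply Proposition \ref{as} to a smooth piece of $M^{\rm an}$ in a smooth affine open
subset of $W$, and obtain
\begin{equation}
{\rm tr.deg}_\C\,\C(W)(L|_M)\geq 2g.\label{low}
\end{equation}

Let $\sK_1\subset\sK$ be the field generated by $\C(W)$ and the coordinates of the point
$TM\otimes\sK$ of the Grassmannian of $\sK^d$. We have ${\rm tr.deg}_\C\,\sK_1\leq d+d^2$.
Suppose that $T_zM$ contains the image of no $D_j$. Since $TM$ is a direct summand of the
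restriction of $TV'$ to $M$, the inverse image of $TM\otimes\sK$ under $D_j$ is then a proper
subspace of $\sH_j\otimes\sK$. This subspace is defined over $\sK_1$ and contains $L_j|_M$.
We get one linear relation for each $j$, so that
$${\rm tr.deg}_\C\,\sK_1(L|_M)\leq d+d^2+2g-r<2g.$$
This contradicts (\ref{low}), and proves the assertion at generic points.

\medskip

{\it Now suppose that no open set $V$ works.} There are countably many proper closed subsets of
$Y$. So we can find a sequence of counterexamples, based at points $z_\nu\in V'(\C)$, such that
each proper closed subset contains only finitely many $z_\nu$. We can assume that the germs all
have the same dimension $m$. A counterexample is described by finitely many power series in
$t_1,\ldots,t_m$: a parametrisation $\iota$ of $M$, the coordinates of $\iota^*L$, and the
coefficients that express each $D_jL_j$ in terms of the partial derivatives of $\iota$.
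Their coefficients satisfy countably many polynomial equations over $\Q$, including those given by
the pullback of (\ref{ode}). Conversely, a solution of this pullback is the restriction of
the solution of (\ref{ode}) with the same initial value. The remaining conditions are that
$\iota$ is an immersion, that (i) holds, and that the conclusion fails. These are constructible
conditions over $\ov\Q$ on finitely many coefficients.

Take the limit of each coefficient in an ultrapower of $\C$ with respect to a non-principal
ultrafilter on the set of $\nu$. All our conditions are preserved. The ultrapower is an
algebraically closed field of the cardinality of the continuum, so it is isomorphic to $\C$ over
$\ov\Q$. We obtain a counterexample whose base point lies in no proper closed subset of $Y$.
This point is generic, which is impossible by the first part. \qed

\section{Structure of the closure of the rational points}

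In this section $S$ is a finite set of places of $\Q$ containing $\infty$, and $C\subset Y(\R)$ is
a chamber. For an open set $V\subset Y$ we write $V_S=\prod_{v\in S}V(\Q_v)$.

The group of components of the real points of an abelian variety is killed by $2$. So for even $n$
and $y\in U_i(\R)$ the point $\phi_{i,n}(y)$ lies in $y+A_{i,y}(\R)^0$, hence in the same chamber
as $y$. Let $e$ be a positive even integer. We call a set $R\subset Y(\Q)\cap C$ {\it $e$-stable} if
$\phi_{i,n}(R\cap U_i)\subset R$ for $i=1,2$ and all $n\in e\N$. For example, $Y(\Q)\cap C$ is
$2$-stable. If $Z$ is the closure of an $e$-stable set in $Y_S$, then by continuity
\begin{equation}
\phi_{i,n}(Z\cap U_{i,S})\subset Z\quad\text{for all } n\in e\N.\label{stab}
\end{equation}
A {\it box} is a subset of $Z$ of the form $M=\prod_{v\in S}M_v$, where each $M_v\subset Y(\Q_v)$ is
a non-empty, locally closed analytic submanifold of pure dimension. We put $\dim M=\sum_v\dim M_v$.

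\begin{lem}\label{tan}
Let $V_0\subset U$ be open, and let $M$ be a box of maximal dimension among the boxes in $V_{0,S}$.
Let $z\in M$, $v\in S$ and $i\in\{1,2\}$. There are an integer $c\geq1$ and an analytic section
$\lambda_v$ of $\Lie A_i$ near $z_v$ such that $\exp\lambda_v=c\tau_i$ and $\lambda_v$ is tangent
to $M_v$ near $z_v$.
\end{lem}
{\it Proof} We can shrink $M$ around $z$, and we take $M_\infty$ connected. Near $z_\infty$, a
basis of the lattice of real periods identifies the groups $A_{i,w}(\R)^0$ with a fixed torus
$(\R/\Z)^g$. Then $e\tau_i$ becomes an analytic map $\beta:M_\infty\to(\R/\Z)^g$. Let $H$ be the
smallest closed subgroup containing its image. If a character $\chi$ is non-trivial on $H$, then
the zeros of $\chi\circ\beta$ are nowhere dense. By Baire's theorem, $\beta(w)$ is a topological
generator of $H$ for a dense set of $w\in M_\infty$.

Take a multiple $c$ of $e\,[H:H^0]$ so divisible that, for each prime $p\in S$, we have
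$c\tau_i=\exp\lambda_p$ near $z_p$ with $\lambda_p$ small. For $w$ in the above dense set,
$c\tau_i(w)$ is a topological generator of $H^0$. By (\ref{stab}), Lemma \ref{sep} and the fact that
$Z$ is closed, $Z$ contains the product of the images of the analytic maps
$$M_\infty\times H^0\to Y(\R),\ \ (w,h)\mapsto w+h,$$
$$M_p\times\Z_p\to Y(\Q_p),\ \ (w,t)\mapsto w+\exp(t\lambda_p(w)).$$
If the map at $v$ had rank greater than $\dim M_v$ at a point $(w,0)$, there would be a box of
larger dimension in $V_{0,S}$. Thus $\lambda_p$ is tangent to $M_p$, and $\Lie H^0$ is tangent to
$M_\infty$. Finally, $c\tau_i$ takes values in $H^0$ on $M_\infty$. So it has a local logarithm
$\lambda_\infty$ whose restriction to $M_\infty$ takes values in $\Lie H^0$. \qed

\begin{prop}\label{int}
The closure $Z$ of a Zariski dense $e$-stable set has non-empty interior in $Y_S$.
\end{prop}
{\it Proof} Let $m$ be the largest integer such that $V_S$ contains a box of dimension $m$ for every
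dense open set $V\subset Y$. It exists because Zariski density gives boxes of dimension $0$.
There is a dense open set $V_0\subset U$ such that $V_{0,S}$ contains no box of dimension greater
than $m$.

Put $r=d^2+d+1$ and $n_j=je$ for $j=1,\ldots,r$. We shrink $V_0$ so that it is contained in the open
sets given by Lemma \ref{mm} and Proposition \ref{key}, for both orderings of the indices $1$ and
$2$. The maps $\phi_{i,n_j}$ are dominant. So there is a dense open set $V\subset V_0$ such that all
compositions of at most three of them are defined on $V$ and send it to $V_0$.

Take a box $M\subset V_S$ of dimension $m$, and a point $z\in M$. Fix $v\in S$ and an embedding
$\ov\Q_v\to\C$. The Taylor expansion of $M_v$ at $z_v$ defines a germ $M^{(0)}$. Our compositions
are \'etale, so by (\ref{stab}) each of them sends a neighbourhood of $z$ in $M$ to a box of dimension
$m$ in $V_{0,S}$. By Lemmas \ref{tan} and \ref{log}, the image of $M^{(0)}$ under each composition
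is tangent to a formal logarithm of $\tau_1$ and to a formal logarithm of $\tau_2$.
So condition (ii) of Proposition \ref{key} holds in both applications below.

By Lemma \ref{mm} there is a $j$ such that $\tau_2$ is full at the base point of
$M^{(1)}=\phi_{1,n_j}(M^{(0)})$. The value there of the section $\lambda_v$ of Lemma \ref{tan} is
then a full vector of $\Lie A_2$ tangent to $M^{(1)}$. Proposition \ref{key}, with the indices
exchanged, gives a germ $M^{(2)}=\phi_{2,n_{j'}}(M^{(1)})$ whose tangent space contains $\Lie A_1$.
In particular, this space contains a full vector of $\Lie A_1$. A second application gives a germ
$M^{(3)}=\phi_{1,n_{j''}}(M^{(2)})$ whose tangent space contains $\Lie A_2$. It still contains
$\Lie A_1$, because $\phi_{1,n_{j''}}$ is \'etale and preserves the fibres of $\pi_1$.
Hence $\dim M_v=\dim M^{(3)}=d$. As $v$ was arbitrary, $M$ is open. \qed

\begin{lem}\label{cham}
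Let $Z$ be the closure of an $e$-stable set. Suppose that $Z$ contains a non-empty open subset
$O_\infty\times O$ of $U_S$, where $O_\infty\subset U(\R)$. Then $Z$ contains $C\times O$.
\end{lem}
{\it Proof} Let $F$ be the set of $w\in C$ such that $\{w\}\times O\subset Z$. It is closed in $C$,
and its interior $\Omega$ contains $O_\infty$. Call the sets $w+A_{i,w}(\R)^0$, for
$w\in U_i(\R)$, the $i$-leaves. The points $w$ for which $e\tau_i(w)$ is a topological generator
of $A_{i,w}(\R)^0$ are dense in each $i$-leaf. By (\ref{stab}) and Lemma \ref{sep}, if such a point
is in $F$, then so is its leaf. The union of the $i$-leaves that meet an open set is open.
It follows that any leaf meeting $\Omega$ is contained in $\Omega$.

At a point of $U(\R)$ the map $(\pi_1,\pi_2)$ is a local diffeomorphism. So each point of
$C\cap U(\R)$ has a neighbourhood which is either contained in $\Omega$ or disjoint from it.
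This property spreads along leaves. Put
$$Y'=\pi_1^{-1}(\pi_1(U))\cup\pi_2^{-1}(\pi_2(U)).$$
A leaf is Zariski dense in its fibre, so each real point of $Y'$ lies on a leaf that meets $U(\R)$.
Thus $\Omega\cap Y'(\R)$ is open and closed in $C\cap Y'(\R)$.

Every prime divisor of $X\setminus\Delta$ dominates $B_1$ or $B_2$. Therefore the complement to $Y'$ in
$\Res_{k/\Q}(X\setminus\Delta)$ has codimension at least $2$, and $C\cap Y'(\R)$ is connected and
dense in $C$. We conclude that $F=C$. \qed

\medskip

We can now prove our main result. Note that $Y(\Q_p)=\prod_{v|p}X(k_v)$.

\begin{theo}\label{main}
Let $X$ be a doubly fibred variety over a number field $k$, and let $T$ be a finite set of prime
numbers. Let $C$ be a chamber such that $X(k)\cap C$ is Zariski dense in $\Res_{k/\Q}X$.
There is a non-empty open set $O\subset\prod_{p\in T}X^\circ(k\otimes\Q_p)$ such that

{\rm (i)} the closure of $X(k)$ in $X(k\otimes\R)\times\prod_{p\in T}X(k\otimes\Q_p)$ contains
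$C\times O$;

{\rm (ii)} for any compact set $K\subset\prod_{p\in T}X^\circ(k\otimes\Q_p)$ the $k$-points that lie
in $C\times(K\setminus O)$ are not Zariski dense in $\Res_{k/\Q}X$.
\end{theo}
{\it Proof} Let $S=T\cup\{\infty\}$, and let $Z$ be the closure of $Y(\Q)\cap C$ in $Y_S$. Let $O$
be the largest open subset of $\prod_{p\in T}U(\Q_p)$ such that $C\times O\subset Z$. It is non-empty by
Proposition \ref{int} and Lemma \ref{cham}. This proves (i).

For (ii) we can assume that $K=\prod K_p$, where $K_p\subset U(\Q_p)$ is compact and open.
By compactness there is an even integer $e$, divisible by all $p\in T$, such that for $i=1,2$ and
all $w\in K_p$ the point $e\tau_i(w)$ lies in a pro-$p$-group and
$w+\Z_p\cdot e\tau_i(w)\subset K_p$. Then the maps $\phi_{i,t}:K_p\to K_p$ make sense for all
$t\in e\Z_p$, and they satisfy
$$\phi_{i,t'}\circ\phi_{i,t}=\phi_{i,\,t+t'(1+tN)}.$$
Since $1+tN$ is a unit, they form a group of homeomorphisms of $K_p$. The product of these groups
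preserves $O\cap K$. Indeed, by Lemma \ref{sep} it preserves the slice of $Z$ in $K$ over any
$w\in C\cap U_i(\R)$ such that $e\tau_i(w)$ topologically generates $A_{i,w}(\R)^0$,
and such $w$ are dense in $C$.

Hence $R=Y(\Q)\cap(C\times(K\setminus O))$ is $e$-stable. If $R$ were Zariski dense, then by
Proposition \ref{int} and Lemma \ref{cham} its closure would contain $C\times O'$ for a non-empty
open set $O'\subset K\setminus O$. This contradicts the definition of $O$. \qed

\begin{cor}\label{q1}
Let $X$ be doubly fibred. If $\Delta$ is empty, or if $k$ is totally imaginary, then
Question $1$ has a positive answer for $X$.
\end{cor}
{\it Proof} In both cases each connected component of $X(k\otimes\R)$ contains exactly one
chamber, and is its closure. Take for $T$ the set of primes below the finite places of $S$, and
project the set given by Theorem \ref{main} to the places of $S$. \qed

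\medskip

The hypothesis of Zariski density can be checked on a single point.

\begin{cor}\label{one}
Let $X$ be doubly fibred. Let $y\in X^\circ(k)$ be such that, for $i=1,2$, the abelian variety
$A_{i,y}=\Res_{k/\Q}J_{i,f_i(y)}$ is simple over $\Q$ and $\tau_i(y)$ has infinite order. Then
Theorem $\ref{main}$ applies to the chamber $C$ of $y$, and $y\in C\times O$.
\end{cor}
{\it Proof} We can assume that $T$ is not empty. Take $K$ containing $y$, and $e$, as in the proof
of Theorem \ref{main}. The orbit $R$ of $y$ under the semigroup generated by the $\phi_{i,n}$, for
$n\in e\N$, stays in $C\times K$, hence in $U$. Let $W$ be its Zariski closure. By assumption $W$
contains both fibres through $y$, so $T_yW=T_yY$. The maps $\phi_{i,n}$ are \'etale and send $W\cap U$
to $W$. Hence $T_zW=T_zY$ for all $z\in R$. Since $R$ contains a smooth point of $W$, we get $W=Y$.
By part (ii) of the theorem, $R$ meets $C\times O$. As $K\setminus O$ is stable under our maps,
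$y\in C\times O$. \qed

\begin{cor}\label{pot}
Any doubly fibred variety $X$ over $k$ has a finite extension $k'/k$ with the following
properties. The set $X(k')$ is dense in $X(k'\otimes\R)$, and its closure in
$\prod_{v\in S}X(k'_v)$ has non-empty interior for every finite set $S$ of places of $k'$.
\end{cor}
{\it Proof} We can assume that $k$ is totally imaginary. Embed $X$ in a projective space. Let $G$ be
the Weil restriction to $\Q$ of the Grassmannian of linear subspaces of codimension $\dim X$. It is
a rational variety. Put $F=\Q(G)$. The generic linear section of $X$ is a point $x\in X^\circ(F')$,
where $F'$ is a finite field extension of $F$ containing $k$.

Two distinct conjugates of $x$ over $F$ form a generic point of some $X_\sigma\times X_{\sigma'}$.
This is clear if $\sigma\not=\sigma'$. If $\sigma=\sigma'$, it holds because pairs of distinct points
of $X$, together with a linear subspace through them, form an irreducible variety.
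As in Lemma \ref{indep} we see that the geometric factors of $\Res_{F'/F}J_{i,f_i(x)}$ are simple and
pairwise non-isogenous. The Galois group permutes them transitively, so this abelian variety is
simple over $F$. The point $\tau_i(x)$ has infinite order.

Now specialise at a point of $G(\Q)$. Outside a thin set, $F'$ specialises to a field $k'$, the point $x$
stays in $X^\circ$, the points $\tau_i(x)$ keep infinite order, and for a fixed prime $\ell$ the images of the
$\ell$-adic Galois representations do not change \cite[\S\S9.2, 10.6, 11.1]{Se}.
By Faltings' theorem the endomorphism algebras do not change either, so the specialised abelian
varieties are simple over $\Q$. Corollary \ref{one} applies to $X\times_kk'$, which has only one
chamber. \qed

\section{K3 surfaces and hyperk\"ahler varieties}\label{K3}

For a K3 surface, Zariski density in $X$ usually implies Zariski density in the Weil restriction.
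Write $T(X_\sigma)$ for the transcendental part of the Hodge structure ${\rm H}^2(X_\sigma(\C),\Q)$.

\begin{prop}\label{weil}
Let $X$ be a K3 surface over $k$ with two distinct non-isotrivial genus one fibrations defined over
$k$. Assume that the Hodge structures $T(X_\sigma)$ are pairwise non-isomorphic. If $X(k)$ is Zariski
dense in $X$, then it is Zariski dense in $\Res_{k/\Q}X$, so Theorem $\ref{main}$ applies to at
least one chamber.
\end{prop}
{\it Proof} The irreducible components of the Zariski closure of $Y(\Q)$ are geometrically
irreducible. One of them, say $W$, dominates one factor $X_\sigma$, hence all of them. Let
$w\in W(\C)$ lie over its generic point. Let $C_i\subset A_{i,w}$ be the identity component of the
Zariski closure of $\Z\tau_i(w)$. It surjects onto each elliptic curve $A^\sigma_{i,w}$.
The maps $\phi_{i,n}$ preserve rational points, and $w$ lies on no other component, so
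$w+C_i\subset W$. If $C_i=A_{i,w}$ for $i=1,2$, then $W=Y$.

Suppose instead that $C_1\not=A_{1,w}$, say. Then $A^\sigma_{1,w}$ and $A^{\sigma'}_{1,w}$ are
isogenous for some $\sigma\not=\sigma'$. Hence $f_1(w_\sigma)$ and $f_1(w_{\sigma'})$ are
algebraically dependent over $\ov\Q$. Let $W'$, $w'$, $C'_i$ be the projections of $W$, $w$, $C_i$
to the two factors $\sigma$ and $\sigma'$. The group $C'_2$ has dimension $1$, for otherwise
$f_1\times f_1$ would map $w'+C_2'\subset W'$ onto a surface. So $A^\sigma_{2,w}$ and
$A^{\sigma'}_{2,w}$ are isogenous, and $f_2(w_\sigma)$ and $f_2(w_{\sigma'})$ are algebraically
dependent too. Thus $W'$ is a surface, generically finite over $X_\sigma$ and $X_{\sigma'}$.

Let $\omega$ and $\omega'$ be the pullbacks to $W'$ of non-zero regular $2$-forms on these two
surfaces, defined over $\ov\Q$. If $n$ is sufficiently divisible, then $\phi_{i,n}$ preserves $W'$ and multiplies both
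forms by $1+nN$. So the function $\omega/\omega'$ is constant on the curves $w'+C'_1$ and
$w'+C'_2$, which are transversal at the generic point $w'$. Hence it is constant. In the cohomology of a
desingularisation of $W'$, both $T(X_\sigma)$ and $T(X_{\sigma'})$ are now identified with the
smallest rational Hodge substructure containing $\omega$. This contradicts the assumption. \qed

\begin{cor}\label{diag}
Let $D$ be the surface
$$a_0x_0^4+a_1x_1^4+a_2x_2^4+a_3x_3^4=0$$
over a number field $k$, where $a_0a_1a_2a_3\in k^{*2}$. Then Question $1$ has a positive answer
for $D$.
\end{cor}
{\it Proof} We can assume that $D(k)\not=\emptyset$. Squaring the coordinates gives a finite
morphism from $D$ to the quadric $\sum a_iy_i^2=0$. This quadric has a $k$-point and square
discriminant, so it is isomorphic to $\P^1\times\P^1$. The two projections define genus one
fibrations on $D$, as in \cite{LML}. Each has a geometric fibre which is a quadrilateral of lines,
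so neither is isotrivial. Since the morphism is finite, $\Delta$ is empty, and we apply
Corollary \ref{q1}. \qed

\medskip

By a hyperk\"ahler variety we mean a smooth projective variety which becomes irreducible
holomorphic symplectic over $\C$.

\begin{cor}\label{hk}
Let $X$ be a hyperk\"ahler variety over $k$ with two distinct non-isotrivial Lagrangian fibrations
defined over $k$, whose geometric generic fibres are simple. Then Theorem $\ref{main}$ and
Corollaries $\ref{one}$ and $\ref{pot}$ apply to $X$. If the geometric Picard number of $X$ is $2$, then
Question $1$ has a positive answer for $X$.
\end{cor}
{\it Proof} Let $\ell_i$ be the pullback of an ample class on $B_i$. These two classes are nef,
isotropic for the Beauville--Bogomolov form, and not proportional. So $\ell_1+\ell_2$ has positive
square, and it is big by the Fujiki relation. Since $\dim B_i=\frac12\dim X$, this gives (a).
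A non-isotrivial Lagrangian fibration has maximal variation, by Bakker's proof of Matsushita's
conjecture \cite{Ba}. This gives (c). If the Picard number is $2$, then $\ell_1+\ell_2$ is in the
interior of the nef cone, so $(f_1,f_2)$ is finite and $\Delta$ is empty. \qed

\bigskip

\noindent{\bf Remarks} 1. The proof uses no rational curves on $X$, and nothing about
Mordell--Weil groups beyond the cyclic groups generated by the points $\tau_i(x)$. It does not show
that the rational points of any given fibre have open closure.

2. To obtain weak approximation outside a finite set of places, which is what \cite{CS} and
Skorobogatov's conjecture together predict for K3 surfaces, one would also have to control the
orbits of the maps $\phi_{i,n}$ modulo all large primes simultaneously. We leave this open.

\end{document}
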